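\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}

\title{The Exact Fr\'echet Distance of Realistic Planar Curves\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two $c$-packed polygonal curves with $n$ vertices in total, we study the problem of computing their continuous Fr\'echet distance. Driemel, Har-Peled and Wenk (SoCG 2010) gave a near-linear time $(1+\varepsilon)$-approximation. The best known running time is $\tilde O(cn/\sqrt{\varepsilon})$, which is conditionally optimal in dimension five and higher. We show that in the Euclidean plane, approximation is unnecessary. For integer coordinates of absolute value at most $U$, we compute the distance exactly in $n\,(c\log(nU))^{O(1)}$ time. For arbitrary real coordinates, we obtain a $(1+\varepsilon)$-approximation in $n\,(c\log(n/\varepsilon))^{O(1)}$ time, an exponential improvement in the dependence on $\varepsilon$. Both algorithms are deterministic.
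\end{abstract}

\section{Introduction}
Comparing a recorded trajectory with a route is a basic step in map matching, clustering and trajectory search. The standard measure for this comparison is the Fr\'echet distance $d_F$, which respects the order of the points along both curves.

\begin{problem}[Fr\'echet Distance]\label{p:opt}
Given polygonal curves $P$ and $Q$ with $n$ vertices in total, compute $d_F(P,Q)$.
\end{problem}

\begin{problem}[Fr\'echet Distance - Decision Version]\label{p:dec}
Given $P$, $Q$ and $\delta>0$, is $d_F(P,Q)\le\delta$?
\end{problem}

In 1995, Alt and Godau~\cite{AG} solved Problem~\ref{p:opt} in $O(n^2\log n)$ time. Only logarithmic factors have been saved since; see Chan and Hair~\cite{CH}. By a construction of Bringmann~\cite{Bri}, a strongly subquadratic algorithm would refute the Orthogonal Vectors Hypothesis, even in the plane.\footnote{The lower bounds of~\cite{Bri} were stated under SETH. See~\cite{CHUR} for their status under the Orthogonal Vectors Hypothesis. Our results use no hypothesis.}

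The usual response is to restrict the input. A curve is $c$-packed if its length inside any ball is at most $c$ times the radius. Driemel, Har-Peled and Wenk~\cite{DHW} introduced this model and gave a $(1+\varepsilon)$-approximation in $O(cn/\varepsilon+cn\log n)$ time. Bringmann and K\"unnemann~\cite{BK} reduced the dependence on $\varepsilon$ to roughly $1/\sqrt\varepsilon$, and Blank, Driemel, Har-Peled and Richter~\cite{BDHR} recently removed the $\log n$ factor. Chen, Driemel, Guibas, Nguyen and Wenk~\cite{CDGNW} carried the approach over to map matching. Their assumptions were weakened by Deryckere, Gudmundsson, van Renssen and Wong~\cite{DGRW} and by Conradi, van der Hoog, Uldahl and Rotenberg~\cite{CHUR}.

All of these results make two concessions: they restrict the input, and they approximate. Their running times are polynomial in $1/\varepsilon$, so they give nothing for the exact problem. In dimension five and higher this is unavoidable, as Bringmann~\cite{Bri} conditionally rules out time $O(\min\{cn/\sqrt\varepsilon,n^2\}^{1-\gamma})$ for every $\gamma>0$. Trajectories and road networks, however, lie in the plane. The authors of~\cite{DGRW} ask which input assumptions are necessary. We ask the same about the second concession.

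\begin{problem}\label{p:q}
For realistic curves in the plane, is approximation necessary to obtain a near-linear running time?
\end{problem}

\begin{table}[t]
\centering
\def\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Apx Ratio & Dim & Curves & Running time & Reference\\ \hline\hline
$1$ & $2$ & any & $\tilde O(n^2)$ & \cite{AG,CH}\\ \hline
$1+\varepsilon$ & $d$ & $c$-packed & $O(cn/\varepsilon+cn\log n)$ & \cite{DHW}\\ \hline
$1+\varepsilon$ & $d$ & $c$-packed & $O(\frac{cn}{\sqrt\varepsilon}\log^2\frac1\varepsilon)$ & \cite{BK,BDHR}\\ \hline\hline
$1$ & $2$ & $c$-packed & $n\,(c\log(nU))^{O(1)}$ & Theorem~\ref{t:main}\\ \hline
$1+\varepsilon$ & $2$ & $c$-packed & $n\,(c\log(n/\varepsilon))^{O(1)}$ & Theorem~\ref{t:main}\\ \hline
\end{tabular}
\caption{Results for Problem~\ref{p:opt}. Here $U$ bounds the integer coordinates.}
\label{tab}
\end{table}

\subsection{Contributions}
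We answer Problem~\ref{p:q} in the negative for $c$-packed curves; see Table~\ref{tab}.

\begin{theorem}\label{t:main}
Let $P$ and $Q$ be $c$-packed polygonal curves in the Euclidean plane with $n$ vertices in total. There are deterministic real RAM algorithms that compute
\begin{enumerate}[(1)]
\item $d_F(P,Q)$ exactly in $n\,(c\log(nU))^{O(1)}$ time, if all coordinates are integers in $[-U,U]$;
\item a $(1+\varepsilon)$-approximation of $d_F(P,Q)$ in $n\,(c\log(n/\varepsilon))^{O(1)}$ time, for arbitrary real coordinates and any $0<\varepsilon<1$.
\end{enumerate}
\end{theorem}

For polylogarithmic $c$ and coordinates with polylogarithmically many bits, the exact distance is thus computed in $\tilde O(n)$ time. The exponents are absolute constants. They are large, and we have not optimised them. Some polynomial dependence on $c$ is conditionally necessary in the plane~\cite{Bri}.

\subsection{Other Related Work}
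Gudmundsson, Mirzanezhad, Mohades and Wenk~\cite{GMMW} compute the Fr\'echet distance in near-linear time when the edges are long compared with the distance. The difficult case for $c$-packed curves is the opposite one. For arbitrary curves, van der Horst and Ophelders~\cite{HO} give a strongly subquadratic $(3+\varepsilon)$-approximation, and Huang, Wang and Zhang~\cite{HWZ} give a constant-factor approximation in $O(n^{1+\gamma})$ time for every fixed $\gamma>0$.

\section{Technical overview}
Think of the parameter of $P$ as time. A disc of radius $\delta$ moves along $P$, and a walker must advance along $Q$ without leaving the disc.

\subparagraph{Ramps and rings.}
Fix a time interval. Suppose that, as seen from every position of the centre, one end of a subcurve of $Q$ is its nearest point and the other end is its farthest point. We call such a subcurve a \emph{ramp}. However complicated it is, a ramp interacts with the rest of $Q$ through $O(1)$ numbers. We repeatedly contract minimal ramps into single links. Each contracted sequence of links, called a \emph{ring}, becomes a subproblem, which we solve on shorter time intervals. No error is introduced.

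\subparagraph{Why rings are small.}
On a line, every ring would have constant size. In the plane, large rings occur because two points of $Q$ can swap their order of distance from the centre. A swap matters only if both points are near the boundary of the disc. These are two conditions on the centre, so \emph{in the plane} they confine it to the vicinity of a single point. A $c$-packed curve has few disjoint pieces that are close to a point relative to their length.

There are quadratically many possible swaps, so this observation is not enough. Our main lemma gives each edge of $Q$ only polylogarithmically many \emph{tests}, for constant $c$, and charges the entire size of a large ring to its triggered tests. The recursion then has near-linear size on every level.

\subparagraph{Relation to previous work.}
Cutting the curves into pieces that look one-dimensional from each other is due to Bringmann and K\"unnemann~\cite{BK}. They project the pieces onto a line, which introduces an error. On a line, contracting ramps is the familiar cancellation of nested zigzags behind typical sequences~\cite{BoK} and signatures~\cite{DKS}. Recursing on time while contracting what does not change follows Eppstein's offline minimum spanning tree algorithm~\cite{Epp}. Our tests compare well-separated sets, in the spirit of~\cite{CK}, and the packing arguments follow~\cite{DHW}.

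\section{Preliminaries}
\subsection{Input Model}
We use a real RAM with square roots. The floor function is needed only in Section~\ref{s:opt}. Until that section, $\delta$ is fixed, all vertices have integer coordinates, and consecutive vertices are distinct. Thus every edge $e$ has length $|e|\ge1$. We may assume that $c\ge2$ is an integer and $c=O(n)$. Let
\[
L=\lceil\log_2(n+\delta)\rceil,\qquad M=Cc,\qquad T=M/2,
\]
where $C$ is a sufficiently large absolute constant. The notation $O^*(\cdot)$ hides a factor $(cL)^{O(1)}$.

\begin{lemma}[Packing]\label{l:pack}
Consider interior-disjoint subcurves of a $c$-packed curve, a point $x$, and $\rho\ge1$.
\begin{enumerate}[(a)]
\item For any $\lambda>0$, $O(\rho c)$ of them have length at least $\lambda$ and come within $\rho\lambda$ of $x$.
\item If all have length at least $1$ and come within $O(\delta)$ of $x$, then $O(\rho cL)$ of them come within $\rho$ times their own length of $x$.
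\end{enumerate}
\end{lemma}
\begin{proof}
In (a), each has length at least $\lambda/2$ in the disc of radius $(\rho+1)\lambda$ about $x$. For (b), group the lengths by powers of two, with one group for all lengths above $\delta$.
\end{proof}

\subsection{The Fr\'echet distance}
Points of $Q$ carry their parameter, so ``before'', ``between'' and ``lies on an edge'' refer to the order along $Q$. A pair $(t,q)$ is \emph{free} if $|P(t)-q|\le\delta$. A \emph{path} is a continuous path of free pairs that is monotone in both coordinates. Then $d_F(P,Q)\le\delta$ if and only if a path joins the pair of starting points to the pair of endpoints, and the free pairs of any two edges form a convex set~\cite{AG}.

Given a time interval $I=[s,f]$, let $F(q)\subseteq I$ be the set of times at which $q$ is free. Its components are called \emph{runs}.

\subsection{Comparing points}
For an interval $I$, let $\Delta$ be the length of $P(I)$ and let $p$ be its midpoint by arc length. The bounding box of $P(I)$ has diameter at most $\Delta$. Put $h_x(q)=|x-q|^2/2$, and call $h=h_p$ the \emph{height}.

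A point $q$ is \emph{high} if $|p-q|>\delta+\Delta$, \emph{low} if $|p-q|\le\delta-\Delta$, and \emph{mixed} otherwise. High points are never free and low points are always free. The \emph{level} of a mixed point is the vector of its distances to the four corners of the box. High and low points have level $+\infty$ and $-\infty$ in all four coordinates. Write $q\succeq q'$ if the level of $q$ is coordinatewise at least that of $q'$. This relation is transitive.

The function $x\mapsto h_x(q)-h_x(q')$ is affine with gradient $q'-q$. Hence $q\succeq q'$ holds exactly when $q$ is high, or $q'$ is low, or $h_x(q)\ge h_x(q')$ throughout the box. High and low points remain so in subintervals. We obtain:
\begin{description}
\item[(O1)] If $h(q)-h(q')\ge\Delta|q-q'|$, then $q\succeq q'$.
\item[(O2)] If $q\succeq q'$ and at least one of them is mixed, then $h(q)\ge h(q')$.
\item[(O3)] If $q\succeq q'$, then $F(q)\subseteq F(q')$, and $q\succeq q'$ also holds for every subinterval of $I$.
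\end{description}

\begin{definition}[Ramp]
A subcurve of $Q$ with ends $y$ and $z$ is a \emph{ramp} if $y\preceq q\preceq z$ for all its points $q$. We call $y$ its \emph{bottom} and $z$ its \emph{top}. It is \emph{ascending} if $y$ comes first, and \emph{descending} otherwise.
\end{definition}

\subsection{Queries on $P$}
Cut $P$ greedily at vertices into \emph{pieces}. Each piece is a single edge or has length at most $\delta/(100M)$, and any two consecutive pieces together exceed that length. Pieces of length at most $\delta/(100M)$ are \emph{small}. Within a small piece we need two kinds of queries.
\begin{enumerate}[(i)]
\item Given a point $q$ and a time, find the next or previous endpoint of a run of $F(q)$.
\item Given a subsegment $J$ of an edge of $Q$, a free pair $(t,q)$ with $q\in J$, and a time $f\ge t$, find the last time up to $f$ that a path from $(t,q)$ reaches within $J$. Also find the first point of $J$ that is reachable at that time.
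\end{enumerate}

\begin{lemma}\label{l:query}
Any sequence of $k$ queries can be answered in $O^*(n+k)$ total time.
\end{lemma}
\begin{proof}
Build a balanced binary tree on the vertices of each small piece. A node $A$ stores the intersection $K_A$ of the discs of radius $\delta$ about its vertices. It also stores the Voronoi diagram of the edges that end in these vertices, split at their intersections. There are $O(c|A|)$ intersecting pairs, by Lemma~\ref{l:pack}(a). A search in the tree answers (i) in $O(\log^2n)$ time.

For (ii), let $e\supseteq J$ be the edge. Each vertex of $P$ has a free interval on $e$. Call $A$ \emph{passable} if all its intervals are non-empty and none lies entirely before that of an earlier vertex. The \emph{summary} of $(A,e)$ states whether $A$ is passable, and if so gives the largest left endpoint and the smallest right endpoint. By convexity of the cells, a summary lets us advance the first reachable point of $J$ across $A$ in constant time, or detect failure. So a query needs $O(\log n)$ summaries and $O(1)$ individual cells.

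If $e$ meets $K_A$, then $A$ is passable and $e\cap K_A$ gives the summary. Otherwise we compute the summary of the left child and, if it is passable, that of the right child. All results are memoised. Call $(A,e)$ \emph{critical} if $e$ misses $K_A$ but meets every disc of $A$. In one summary computation, the visited nodes that have a disc missing $e$ form a single path in the tree. It therefore suffices to show that there are $O^*(n)$ critical pairs.

For a critical pair, Helly's theorem on the line $\ell$ through $e$ shows that $\ell$ misses $K_A$. The point $\kappa$ of $K_A$ nearest to $\ell$ is a vertex of $K_A$, since every disc meets $\ell$. Let $x,x'$ be the centres of the two arcs at $\kappa$, and let $d=|x-x'|$. Their discs cut disjoint chords from $\ell$, and $e$ meets both. So the projections of $x$ and $x'$ onto $\ell$ enclose a point of $e$. They also enclose the projection of $\kappa$, by the choice of $\kappa$. Therefore
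\[
\delta\ \ge\ \dist(x,\ell)\ \ge\ \dist(\kappa,\ell)+\delta-d .
\]
It follows that $e$ passes within $2d$ of $\kappa$, and that $x$ is within $2d$ of a translate of $e$ by $\delta$ in a normal direction.

If $|e|\ge d$, charge the pair to the vertex $\kappa$ of $K_A$, which receives $O(c)$ charges. Otherwise the subcurve of $A$, of length at least $d$, comes within $3d$ of one of two points determined by $e$. For each $e$, this happens for $O(cL)$ nodes of each depth.
\end{proof}

\section{An Exact Decider}
In this section we prove the following theorem, postponing one lemma to Section~\ref{s:rings}.

\begin{theorem}\label{t:dec}
For $c$-packed curves in the plane with integer vertices, Problem~\ref{p:dec} can be solved in $n\,(c\log(n+\delta))^{O(1)}$ time.
\end{theorem}

A \emph{patch} consists of a time interval within a small piece and a subcurve of $Q$ of diameter at most $\delta/100$ whose two ends are not mixed. Until Section~\ref{s:patch} we work inside one patch.

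\subsection{Links and instances}
A \emph{link} is either \emph{explicit}, in which case it is a subsegment of an edge, or \emph{implicit}, in which case it is a ramp. For a link $J$ from $a$ to $b$, consider paths inside $I\times J$. An \emph{entry} is a time $t\in F(a)$, identified with the pair $(t,a)$. An \emph{exit} is a time at which a path is at $b$. Let $D_J(t)$ be the last time reached from the entry $t$.

\begin{lemma}\label{l:link}
Let $J$ be a link from $a$ to $b$, and let $I=[s,f]$.
\begin{enumerate}[(a)]
\item The exits from an entry $t$ are $F(b)\cap[t,D_J(t)]$. The function $D_J$ is non-decreasing and can be evaluated with one query.
\item The exits from a compact set of free pairs in $\{s\}\times J$ are the intersection of $F(b)$ with a closed interval.
\item For a compact set $E$ of entries, all of $\{f\}\times J$ that is reachable from $E$ is reachable from a single entry. For a segment or a descending ramp this is $\max E$. For an ascending ramp it is the first element of $E$ in the run of $F(a)$ containing $f$; if there is none, nothing is reachable.
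\end{enumerate}
\end{lemma}
\begin{proof}
In a ramp, every point is free when the top is free, and the bottom is free when any point is free. So from an entry $t$ one can move to the bottom at once and wait there. Thus $D_J(t)$ is the end of the bottom's run containing $t$, and (a) follows for ramps.

In a segment or an ascending ramp, a path that is alive at a time in $F(b)$ can move to $b$ at that time. This gives the formula in (a) for segments, and it gives (b) for both types. In a descending ramp, the exits in (b) extend from the first exit to the end of the run of $F(b)$ containing $s$.

In a segment or a descending ramp, every point that is free at the time of an entry is reachable from that entry. So a later entry can join any earlier path that is still alive. This gives monotonicity for segments, and (d) for both types. In an ascending ramp, a path from $t$ to time $f$ forces $[t,f]\subseteq F(a)$, so the first entry in this run can wait until $t$.
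\end{proof}

\begin{definition}[Instance]
An \emph{instance} consists of
\begin{itemize}
\item an interval $I=[s,f]$;
\item a \emph{chain} of consecutive links $J_1,\dots,J_m$ with \emph{breakpoints} $v_0,\dots,v_m$, where each of $v_0$ and $v_m$ is \emph{extreme}, that is, $\succeq$ all points of the chain or $\preceq$ all of them;
\item a compact set $S$ of free points of the chain at time $s$, closed under moving forward through free points;
\item at most one entry $\beta$ at $v_0$.
\end{itemize}
A pair is \emph{reached} if it is reachable from $S$ or $\beta$. The set $S$ is given only in summary. For an explicit link $J$ we are given the first point of $S\cap J$. For an implicit link we are given the interval of Lemma~\ref{l:link}(b) for $S\cap J$, called its \emph{exit interval}. To \emph{solve} the instance is to return
\begin{itemize}
\item the first and last time at which $v_m$ is reached;
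\item for each explicit link, its first point reached at time $f$;
\item for each implicit link $J$, at most one reached entry, called \emph{sufficient}, such that every point of $J$ reached at time $f$ is reachable from $S\cap J$ or from this entry.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:split}
For any $\tau\in I$, an instance can be solved by solving an instance on $[s,\tau]$ and then one on $[\tau,f]$, both on the same chain, with $O(m)$ further queries. If $\beta\ge\tau$, the first of these does not depend on $\beta$.
\end{lemma}
\begin{proof}
Give $\beta$ to the first instance if $\beta<\tau$, and to the second otherwise. The second starts from the set $S'$ reached at time $\tau$ in the first. Its input for explicit links is the output of the first.

For an implicit link $J$, the exits from $S'\cap J$ are the exits in $[\tau,f]$ from $S\cap J$ and from the sufficient entry of the first instance. We compute the first and last of them, which determine the exit interval by Lemma~\ref{l:link}(b). At the end, we apply Lemma~\ref{l:link}(c) to the two sufficient entries.
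\end{proof}

\subsection{Base cases}
Call $I$ \emph{short} if at most one vertex of $P$ lies in its interior.

\begin{lemma}\label{l:base}
An instance with $m$ links can be solved with $O(m)$ operations and queries if $I$ is short, and with $O^*(m^5)$ operations and queries for any $I$.
\end{lemma}
\begin{proof}
Write $F_j=F(v_j)$ and $D_j=D_{J_j}$. Let $X_j$ be the exit interval of $J_j$, which for an explicit link takes one query. Let $E_0$ consist of $\beta$, if it exists. For $j\ge1$, the times at which $v_j$ is reached are
\begin{equation}\label{e:rec}
E_j=F_j\cap\Big(X_j\cup\bigcup_{t\in E_{j-1}}[t,D_j(t)]\Big).
\end{equation}
By Lemma~\ref{l:link}(c), all outputs follow from the first and last element of each $E_j$ and its first element in the run of $F_j$ containing $f$. If $I$ is short, each $E_j$ consists of at most two intervals, and we evaluate~\eqref{e:rec} directly.

\emph{Reduction to nested sets.} Consider the $O(m^2)$ intersection points of distinct circles of radius $\delta$ about the breakpoints. Bisect $I$ at median vertices until each part is short or has no such point within $2\Delta$ of its own $p$. By Lemma~\ref{l:pack}(b), this creates $O^*(m^2)$ parts. Cut also at the start of the last run of each $F_j$.

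On a part with no intersection point nearby, the sets $F_j$ are nested in the order of the distances $|p-v_j|$. Indeed, suppose that $|p-v_i|\ge|p-v_j|$ but $t\in F_i\setminus F_j$. Then the segment from $p$ to $P(t)$ meets the bisector of $v_i$ and $v_j$ in a point whose distance to both is $\delta\pm\Delta/2$. Here the distance changes at rate at least $1/2$ along the bisector. So the two circles meet within $2\Delta$ of $p$, a contradiction.

We process the parts in order, and find the first and last element of every $E_j$ in each part. Earlier parts contribute only the interval $[t,D_j(t)]$ for the last earlier $t\in E_{j-1}$. So in each part the sets $E_j$ are generated by $O(m)$ \emph{seeds}, each an index $i$ with an interval $[\alpha,\alpha']$. Short parts are handled as before. In the other parts we treat each seed and each target index $k\ge i$ separately.

\emph{One seed.} Now let $E_k$ denote the set of values $t_k$ over all sequences with $t_i\in[\alpha,\alpha']$, $t_j\in F_j$, and $t_{j-1}\le t_j\le D_j(t_{j-1})$. Choose $z\in[i,k]$ with the smallest set $F_z$. For $t\in F_z$, replacing every $t_j$ by $\min(t_j,t)$, or every $t_j$ by $\max(t_j,t)$, preserves the last two conditions.

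If $z=i$, then $E_z=F_z\cap[\alpha,\alpha']$. Otherwise, taking minima shows that
\[
E_z=F_z\cap[\alpha,D_z(\max E_{z-1})].
\]
Since $E_z\subseteq E_k$, we have $\min E_k=\min E_z$. Let $t^*=\max E_z$. If $z<k$, taking maxima shows that $\max E_k$ is attained from the seed $[t^*,D_{z+1}(t^*)]$ at index $z+1$. If any set along the way is empty, so is $E_k$. We recurse on the disjoint ranges $[i,z-1]$ and $[z+1,k]$, which takes $O(m)$ queries. Each part thus costs $O^*(m^3)$.
\end{proof}

\subsection{The recursion}
The \emph{foot} of an edge is the projection of $p$ onto its line. Let $B=\Theta(c^3L^4)$ be the bound in Lemma~\ref{l:ring} below. If $I$ is short or $m\le2B$, we use Lemma~\ref{l:base}. Otherwise $\Delta\ge1$, and we perform four steps.

\emph{Step 1 (refine).} Split each explicit link at its foot and at the two points at distance $\Delta$ from the foot, whenever these lie on the link. The parts within distance $\Delta$ of the foot are called \emph{flat}. On a flat link, $h$ is monotone and changes at rate at most $\Delta$. The other parts are ramps, by (O1). All parts stay explicit, so inputs and outputs are converted directly.

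\emph{Step 2 (cut).} Cut the chain at every breakpoint that is not mixed, and process the resulting chains in order. A high breakpoint is never reached. At a low breakpoint one can wait indefinitely, so we pass on the first time at which it is reached as the entry of the next chain.

\emph{Step 3 (contract).} While some sequence of two or more consecutive links forms a ramp, take a minimal such sequence, record it as a \emph{ring}, and replace it by one implicit link. The chain that remains is also a ring, called the \emph{root}. The rings form a tree and have $O(m)$ links in total.

This takes $O(m\log m)$ time, as follows. The range of each level coordinate on a link is found in constant time. By binary search with range minima and maxima, find for each breakpoint $x$ how far on either side all points are $\preceq x$, and how far they are $\succeq x$. Then scan the breakpoints, keeping the surviving ones in a search tree that stores the maxima of their forward extents. For each new breakpoint, repeatedly find the nearest survivor, other than its predecessor, that forms a ramp with it.

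\emph{Step 4 (solve the rings).} For each ring other than the root, define a time $\tau$. If the ring is ascending, $\tau$ is the last time at which its top is free, or $s$ if there is none. If it is descending, $\tau$ is the first such time, or $f$ if there is none.
\begin{enumerate}[(a)]
\item From the leaves upwards, solve each non-root ring on $[s,\tau]$ without an entry. This gives the exit interval needed by its parent. For an ascending ring, all exits are at most $\tau$. For a descending ring, the first exit is at most $\tau$ if it exists, and the interval ends with that run of the bottom.
\item Solve the root on $I$, with the given entry.
\item From the root downwards, continue each non-root ring on $[\tau,f]$, using the sufficient entry $\beta$ returned by its parent. For a descending ring, $\beta\ge\tau$. For an ascending ring, discard $\beta$ unless the bottom is free on $[\beta,f]$, and otherwise replace it by $\max(\beta,\tau)$. This entry is still reached and sufficient: if $\tau>\beta$, the whole ring is free at time $\tau$.
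\end{enumerate}
Each of these time ranges is also split at the median vertex of $I$, and the resulting instances are solved recursively. Correctness follows from Lemma~\ref{l:split} and the definition of a sufficient entry.

Each ring causes at most three calls, and \emph{their intervals are interior-disjoint}. The recursion has depth $O(L)$. A call adds at most three breakpoints to each edge, so every chain has $O(L)$ breakpoints on any one edge.

A chain \emph{owns} an edge if the edge contains a breakpoint of the chain but neither of its ends. In Section~\ref{s:rings} we define when an edge is \emph{bad} for an interval, and prove the following.

\begin{lemma}[Main lemma]\label{l:ring}
\begin{enumerate}[(a)]
\item In any family of interior-disjoint subintervals of the patch with $\Delta\ge1$, a given edge is bad for $O(c^4L^3)$ intervals.
\item A ring formed for $I$ that owns $N$ edges that are bad for $I$ has at most $B(1+N)$ links, where $B=O(c^3L^4)$.
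\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:time}
An instance whose links are the $m$ edges of a patch is solved with $O^*(m)$ operations and queries.
\end{lemma}
\begin{proof}
Two rings of one call are interior-disjoint, or one lies within a single link of the other. So at most one of them owns a given edge, and in that case the chain of the call owns it too. By induction, the calls of one depth that own a given edge have interior-disjoint intervals.

A ring with more than $2B$ links has $N\ge1$, and so has at most $2BN$ links. By Lemma~\ref{l:ring}(a), such rings have $O^*(m)$ links in total at each depth. Only these rings give rise to calls that are not base cases. A call with $k$ links, together with the base cases it invokes, costs $O^*(k)$.
\end{proof}

\subsection{Decomposing into patches}\label{s:patch}
\begin{proof}[Proof of Theorem~\ref{t:dec}]
Extend $Q$ at both ends by an edge to an integer point farther than $3\delta$ from $P$. This increases $c$ by at most four, and does not affect paths between the original endpoints. We process the pieces of $P$ in order, maintaining the first reachable point on every edge of $Q$ that has one.

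There are $O^*(n)$ pairs of a piece and an edge of $Q$ within distance $2\delta$. To see this, charge the pair to the shorter of the two if the longer has length at least $\delta$, and to the edge otherwise. By packedness, each object receives $O(c)$ charges of the first kind and $O(cM)$ of the second.

For a single edge of $P$, we propagate through the reachable cells as in~\cite{AG}. For a small piece, we walk along $Q$ from the reachable points to find the maximal subcurves within $2\delta$ of $p$ that contain them. Their ends are high. Mark these ends. Starting from the first end of each subcurve, repeatedly mark the first point at distance $\delta/400$ from the previous mark. There are $O(c)$ marks in total.

Bisect the piece at median vertices until each part is a single edge or has no two consecutive marks that are both mixed. If two marks at distance $\delta/400$ are mixed, then $p$ is within $O(\Delta)$ of an intersection point of their circles of radius $\delta$. So there are $O^*(1)$ parts, by Lemma~\ref{l:pack}(b).

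For each part that is not a single edge, cut the subcurves at the marks that are not mixed. The resulting subcurves have diameter at most $3\delta/400$, so they form patches. We solve them in order, passing on entries as in Step~2. All patches together have $O^*(n)$ edges, and Lemmas~\ref{l:query} and~\ref{l:time} give the running time.
\end{proof}

Correctness does not depend on the value used for $c$. If $c$ is unknown, we double a guess whenever the time bound is exceeded.

\section{Bounding the Size of Rings}\label{s:rings}
In this section we prove Lemma~\ref{l:ring}. Nothing defined here is computed by the algorithm.

\subsection{Tests and bad edges}
Fix a patch with interval $I_0$. We regard its subcurve as a polygonal curve whose first and last edge may be truncated. If none of its points is mixed for $I_0$, every ring has one link, and we declare no edge bad. Otherwise there is a unit vector $\nu$ such that
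\begin{equation}\label{e:nu}
|x-q-\delta\nu|\le\delta/20
\end{equation}
for all $x$ in the convex hull $X$ of $P(I_0)$ and all $q$ in the convex hull of the subcurve.

A function $\varphi$ on $X$ has \emph{direction} $\eta$, a unit vector, if
\[
|\varphi(x')-\varphi(x)-\eta\cdot(x'-x)|\le|x'-x|/10\qquad\text{for all }x,x'\in X.
\]
This property is preserved by maxima and minima. A \emph{test} is a pair $(\varphi,\psi)$ of functions in which $\varphi$ has direction $\nu$ and $\psi$ has some direction $\eta$. An interval \emph{triggers} the test if $|\varphi(p)|\le M\Delta$ and $|\psi(p)|\le M\Delta$.

For every power of two $\sigma$ between $2^{-10}$ and the length of the subcurve, cut the subcurve into \emph{arcs of scale} $\sigma$. Each has length $\sigma$, except that the last may be shorter. For a vertex $v$, let $\mathcal A(v)$ be the set of arcs that come within $10^4$ times their scale of $v$. By Lemma~\ref{l:pack}(a), $|\mathcal A(v)|=O(cL)$. For all $H,A\in\mathcal A(v)$ and both orientations $\le$ of $H$, consider the following functions of $x$.
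\begin{align*}
&\text{Type 1:}&&\max_H h_x-h_x(v),\\
&\text{Type 2:}&&\min_H h_x-\min_A h_x,\\
&\text{Type 3 (up):}&&\max_{z\in H}\ \min\Big\{h_x(z)-h_x(v),\ \min_{q\in H,\,q\le z}h_x(q)-\min_A h_x\Big\},\\
&\text{Type 3 (down):}&&\min_{y\in H}\ \max\Big\{h_x(y)-\min_A h_x,\ \max_{q\in H,\,q\le y}h_x(q)-h_x(v)\Big\}.
\end{align*}
Types 1, 2 and 3 compare $H$ with the sets $Y=\{v\}$, $Y=A$ and $Y=A\cup\{v\}$, respectively. We keep a function if the diameters of $H$ and $Y$ sum to at most $\dist(H,Y)/10$, and divide it by $\dist(H,Y)$ to obtain $\psi$. Then $\psi$ is built by maxima and minima from affine functions whose gradients are within $1/10$ of one unit vector $\eta$. It forms a test of $v$ together with $\varphi(x)=|x-v|-\delta$, or with $\varphi(x)=\dist(x,A)-\delta$ for type~2. There are two more types.

\emph{Type 4.} For every edge $e$ with $\dist(v,e)\le|e|$, the vertex $v$ has the test $\varphi(x)=|x-v|-\delta$, $\psi(x)=(x-v)\cdot\eta$, where $\eta$ is a unit vector along $e$.

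\emph{Type 5.} Let $e,e'$ be edges with $\dist(e,e')\le|e|\le|e'|$ that have distinct unit normals $\nu_e,\nu_{e'}$ within $1/10$ of $\nu$. Let $r_e,r_{e'}$ be the corresponding signed distances from their lines. Then $e$ has the test $\varphi=r_e-\delta$, $\psi=(r_e-r_{e'})/|\nu_e-\nu_{e'}|$.

An edge is \emph{bad} for an interval if the interval triggers a test of the edge or of one of its endpoints. Otherwise it is \emph{good}.

\begin{proof}[Proof of Lemma~\ref{l:ring}(a)]
By Lemma~\ref{l:pack}, an edge and its endpoints have $O(c^2L^2)$ tests. Fix one. For type~5, $\eta$ is orthogonal to $\nu_e+\nu_{e'}$, so $|\eta\cdot\nu|\le1/2$. For the other types, $|\eta\cdot\nu|>1/2$ and~\eqref{e:nu} would give $|\psi|\ge\delta/4>M\Delta$ everywhere, and the test is never triggered. So assume $|\eta\cdot\nu|\le1/2$.

Since we are in the plane, every vector $\xi$ satisfies $\max\{|\xi\cdot\nu|,|\xi\cdot\eta|\}\ge|\xi|/2$. Two triggering intervals therefore satisfy $0.4\,|p-p'|\le M(\Delta+\Delta')$. Let $p$ belong to the one with the smallest $\Delta$. Every other one has $|p-p'|\le5M\Delta'$, so there are $O(McL)$ of them by Lemma~\ref{l:pack}(b).
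\end{proof}

\subsection{The shape of a ring}
Fix a ring $R$ formed for $I$, with breakpoints $v_0,\dots,v_k$. Its ends are extreme, its other breakpoints are mixed, and each link is a ramp or flat. It is \emph{irreducible}: no sequence of two or more consecutive links, other than possibly all of $R$, is a ramp.

All points between $v_1$ and $v_{k-1}$ are mixed. On each link in this range, $h$ stays between its values at the two ends. These values differ, since $h$ is strictly convex on edges. So each such link is \emph{rising} or \emph{falling}.

A breakpoint is \emph{dirty} if it lies on a bad edge or on an edge that contains $v_0$, $v_1$, $v_{k-1}$ or $v_k$. Otherwise it is \emph{clean}. There are $O(L(1+N))$ dirty breakpoints. The tests of type~4 give:
\begin{description}
\item[(G)] Let $v$ be an endpoint of a good edge. Let $x$ be a mixed point of an edge $e$, within $\Delta$ of the foot of $e$. Then $|v-x|>\min\{T\Delta,|e|\}$, and $|v-x|>T\Delta$ if $v$ is an endpoint of $e$.
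\end{description}

A clean breakpoint is a \emph{peak} if a rising link is followed there by a falling one, and a \emph{pit} in the opposite case. A peak is a vertex. A pit is a vertex or the foot of its edge. The \emph{zone} $Z(w)$ of a pit $w$ is $\{w\}$ if $w$ is a vertex, and is the part of its edge within $\Delta$ of $w$ otherwise. By (G), a foot pit is farther than $T\Delta$ from the ends of its edge and from every clean vertex.

\begin{lemma}\label{l:shape}
Every clean breakpoint is a peak or lies in the zone of a pit. Along a sequence of clean breakpoints, peaks and zones alternate, and a single ramp joins each peak to a breakpoint of each adjacent zone.
\end{lemma}
\begin{proof}
By (G), no flat link ends at a clean vertex. So both links there are ramps, and by irreducibility the vertex is a peak or a pit.

Let $x$ be a clean breakpoint inside an edge $e$ that is not a pit. Its links both rise or both fall, so one is flat by irreducibility. Hence $x$ is within $\Delta$ of the foot $w$, and by (G) the ends of $e$ are far from $w$. Suppose that $w$ lies in the interior of a link. By Step~1 this link is a ramp. Its end towards $x$ is higher than $w$, so it is the top. Then the whole ramp is within $\Delta$ of $w$ on $e$, and its bottom is also higher than $w$, contradicting (O2). So $w$ is a breakpoint, and it is a pit.

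Finally, a link that leaves a zone rises and a link that enters a zone falls. So no link joins two zones, and no link joins two peaks.
\end{proof}

A \emph{slope} is the subcurve between a peak $u$ and an adjacent pit $w$. It has length at least $1$, its heights lie between $h(w)$ and $h(u)$, and each of its points is $\succeq$ some point of $Z(w)$. If $w$ is a foot, the ramp from $u$ contains a point at distance $T\Delta$ from $w$ with height $h(w)+T^2\Delta^2/2$. By (O1),
\begin{equation}\label{e:above}
u\succeq q\quad\text{whenever } |q-w|\le\Delta\text{ and }h(q)\le h(w)+30c\Delta^2 .
\end{equation}
In particular, a peak is $\succeq$ every point of an adjacent zone.

\subparagraph{Nearly equal pits.}
Let $x,x'$ be foot pits on edges $e,e'$, at distance $d\le\min\{|e|,|e'|\}$. Let $r,r'$ be their distances from $p$. Either $\nu_e=\nu_{e'}$, or the test of type~5 exists and is not triggered. In both cases $|r-r'|\ge M\Delta|\nu_e-\nu_{e'}|$. Hence $d\le2\delta|\nu_e-\nu_{e'}|+|r-r'|\le3\delta|r-r'|/(M\Delta)$, which gives
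\begin{equation}\label{e:feet}
|h(x)-h(x')|\ge M\Delta d/4 .
\end{equation}
For tiny $d$ this does not make the two zones comparable, so we group such pits. Two foot pits are \emph{twins} if their distance is at most $\Delta$ and their heights differ by at most $20\Delta^2$. A \emph{class} is a connected component of this relation. A vertex pit forms a class by itself.

A class has at most $c$ pits. Otherwise $c+1$ of them lie within $c\Delta$ of one, and their edges have length at least $(c+1)\cdot2c\Delta$ in a disc of radius $2c\Delta$. By~\eqref{e:feet}, twins are within $80\Delta/M$ of each other. So a class has diameter at most $\Delta/10$, and its heights differ by at most $20c\Delta^2$.

A peak with two clean neighbours is \emph{minor} if its two pits are in the same class, and \emph{major} otherwise. Fewer than $c$ consecutive peaks are minor, and a slope has $O(L)$ links. Call a breakpoint \emph{exposed} if a dirty breakpoint lies within $\Lambda$ positions of it in $R$. We choose $\Lambda=\Theta(cL)$ such that an unexposed breakpoint has a major peak within $\Lambda$ positions on each side.

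\begin{definition}[Isolated slope]
A slope of length $\ell$ at a major peak $u$ is \emph{isolated} if, within Euclidean distance $300\ell$ of $u$, there is no exposed breakpoint and no major peak with a slope shorter than $\ell/2$.
\end{definition}

\begin{lemma}\label{l:iso}
No slope is isolated.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:ring}(b), assuming Lemma~\ref{l:iso}]
Start from a major peak with a slope of length $\ell$, and apply Lemma~\ref{l:iso} repeatedly. The lengths halve, so we find an exposed breakpoint within distance $600\ell$. By Lemma~\ref{l:pack}(b), each exposed breakpoint is found from $O(cL)$ major peaks. There are $O(\Lambda L(1+N))$ exposed breakpoints, and every other breakpoint is within $\Lambda$ positions of a major peak. Hence $k=O(\Lambda^2cL^2(1+N))=O(c^3L^4(1+N))$.
\end{proof}

\subsection{No slope is isolated}
Suppose that the slope from $u$ to $w$, of length $\ell$, is isolated. We will find a ramp that contradicts irreducibility. Let $W$ be the class of $w$. Call a pit \emph{near} if it is within $200\ell$ of $u$.

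An arc $H$ of scale less than $\ell/2$ that contains a near pit $x$ contains no major peak, by isolation. So it lies on the slopes of the class of $x$, and
\begin{equation}\label{e:min}
h(x)-20c\Delta^2\le\min_Hh\le h(x),\qquad\text{with }\min_Hh=h(x)\text{ if $x$ is a vertex.}
\end{equation}

We define two reference points $a^-$ and $a^+$, which need not lie on $Q$. If $w$ is a vertex, both equal $w$. Otherwise they are the points on the ray from $p$ through $w$ with heights $\min_Wh-10\Delta^2$ and $\max_Wh+10\Delta^2$. They are within $\Delta/10$ of $w$, and $u\succeq a^\pm$ by~\eqref{e:above}.

\begin{lemma}\label{l:floor}
All points $q$ in the zones of $W$ satisfy $a^-\preceq q\preceq a^+$. For any other class that contains a near pit, either all points of its zones are $\succeq a^+$, or all are $\preceq a^-$. For classes of foot pits, the corresponding inequalities between heights are strict.
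\end{lemma}
\begin{proof}
We first show that~\eqref{e:feet} holds for $w$ and any near pit $x$, with $d=|x-w|>0$. If both are feet and $d$ is at most both edge lengths, this is known. Otherwise some endpoint $v$ of a good edge is within $2d$ of both pits. Moreover $d\ge1$, and $d>T\Delta$ unless both are vertices. Take arcs $H\ni x$ and $A\ni w$ with scale in $(d/2000,d/1000]$. They belong to $\mathcal A(v)$, and all points of $A$ are mixed. The test of type~2 is not triggered, so $|\min_Hh-\min_Ah|>0.99M\Delta d$. Now~\eqref{e:min} gives~\eqref{e:feet}.

If $x$ and $w$ are both vertices, the lemma follows from~\eqref{e:feet} and (O1). It also follows if $d>\Delta/2$. In that case, replacing $x$ by a point in a zone of its class, and $w$ by $a^\pm$, changes heights by $O(c\Delta d)$ and the distance by $O(d)$.

In the remaining case both are feet, and all points in question are within $2\Delta$ of $a^\pm$. By (O1), a height difference of $9\Delta^2$ suffices. For $W$ this holds by definition. For another class, each member is within $\Delta$ of every member of $W$ but is a twin of none. Consecutive heights in $W$ differ by at most $20\Delta^2$, so each member is more than $20\Delta^2$ above $\max_Wh$ or more than $20\Delta^2$ below $\min_Wh$. Twins lie on the same side, and hence so does the whole class.
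\end{proof}

We now \emph{scan} $R$ from $u$. When scanning towards $w$ we put $a=a^-$, and when scanning the other way we put $a=a^+$. The \emph{band} is the set of points $q$ with $a\preceq q\preceq u$. We write $[u,x]$ for the subcurve between $u$ and $x$.

\begin{lemma}\label{l:scan}
In each scan direction there is a breakpoint $x\ne u$ of one of the following kinds.
\begin{description}
\item[Upper stop:] All $q\in[u,x]$ satisfy $a\preceq q\preceq x$.
\item[Lower stop:] All $q\in[u,x]$ satisfy $x\preceq q\preceq u$. Unless $x$ is an end of $R$, it lies outside the band, and it is $\preceq a^-$ or lies in a zone of $W$.
\end{description}
\end{lemma}
\begin{proof}
If the scan never leaves the band, the end of $R$ is a stop, because it is extreme. Otherwise let $J$ be the first link not contained in the band. Let $x$ be the far end of $J$ if $J$ is a ramp, and its near end otherwise. Put $d=|x-u|$.

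We say that the scan \emph{leaves upwards} if some point of $J$ is not $\preceq u$, and that it \emph{leaves downwards} otherwise. If $J$ is a ramp, $x$ is its top in the first case and its bottom in the second. Thus:
\begin{itemize}
\item upwards, every point of $[u,x]$ is $\succeq a$, and is $\preceq u$ or $\preceq x$;
\item downwards, every point of $[u,x]$ is $\preceq u$, and is $\succeq a$ or $\succeq x$.
\end{itemize}
If $x$ is an end of $R$, it is again a stop. So assume that it is not. Then all of $[u,x]$ is mixed. Whenever $d\ge1$, let $H\ni x$ be an arc with scale in $(d/2000,d/1000]$, oriented in the scan direction. It belongs to $\mathcal A(u)$ and does not contain $u$.

\emph{Turning a margin into a stop.} Suppose that the scan leaves upwards, and that some $z^*\in H$ has $h(z^*)\ge h(u)+M\Delta d/2$. If $z^*$ is beyond $x$, suppose also that $[x,z^*]$ lies in $R$ and that all its points are $\succeq a$. We claim that an upper stop exists.

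If $z^*\in[u,x]$, then $z^*\not\preceq u$ by (O2). So $x\succeq z^*\succeq u$, and $x$ is an upper stop. Otherwise let $z$ be the first point of $[x,z^*]$ that maximises
\[
h(q)-\Delta\cdot\operatorname{length}[x,q].
\]
By (O1), $z$ is $\succeq$ all of $[x,z]$. Since $h(z)\ge h(z^*)-\Delta d$, also $z\succeq u$. So $z$ satisfies the inequalities of an upper stop. The maximised function does not increase along a flat link, so $z$ is not interior to one. If $z$ is interior to a ramp, the top of that ramp is an upper stop.

Symmetrically, suppose that the scan leaves downwards and that $y^*\in H$ has $h(y^*)\le h(a^-)-M\Delta d/2$. If $y^*$ is beyond $x$, suppose that $[x,y^*]$ lies in $R$ and is $\preceq u$. The same argument, minimising $h(q)+\Delta\cdot\operatorname{length}[x,q]$, gives a lower stop that is $\preceq a^-$. Unless it is an end, its height is below $h(a^-)$, so it is outside the band.

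\emph{Case 1: $d>100\ell$.} Take an arc $A\ni w$ with scale in $(\ell/8,\ell/4]$, and let $\omega=\min_Ah$. By~\eqref{e:min}, $\omega$ is within $\Delta\ell$ of $h(w)$ and of $h(a^\pm)$; here we use $\ell>T\Delta$ if $w$ is a foot. The vertex $u$ has both tests of type~3 for $H$ and $A$. As $u$ is mixed and the tests are not triggered, both expressions of type~3 have absolute value above $0.9M\Delta d$ at $p$.

If $J$ is not a ramp, it is flat, and (G) shows that its length is at most $d$. So $h$ varies by at most $\Delta d$ on it. For either kind of link, (O1) applied to a point outside the band gives $h(x)\ge h(u)-3\Delta d$ if the scan leaves upwards, and $h(x)\le\omega+5\Delta d$ if it leaves downwards.

Suppose that it leaves upwards. By (O2), the points of $H$ up to $x$ have height at least $h(a)\ge\omega-\Delta d$. Taking $z=x$ shows that the up expression is at least $-3\Delta d$. It therefore exceeds $0.9M\Delta d$. Let $z^*$ attain it. All points of $H$ up to $z^*$ are then higher than $w$, and are $\succeq a$ by (O1). If they include the end of $R$, that end is not $\preceq w$. It is thus $\succeq$ all of $R$, and is an upper stop. Otherwise the claim above applies.

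If the scan leaves downwards, the down expression is at most $5\Delta d$, and hence below $-0.9M\Delta d$. Let $y^*$ attain it. All points of $H$ up to $y^*$ are lower than $u$ and are $\preceq u$. If they include the end of $R$, that end is a lower stop. Otherwise the symmetric claim applies.

\emph{Case 2: $d\le100\ell$.} Then $x$ is unexposed, so it is a peak or lies in a zone.

Suppose that it lies in a zone $Z$. The pit of $Z$ is near, since a foot pit is farther than $T\Delta$ from $u$. The peak preceding $Z$ is in the band, so all of $Z$ is $\preceq u$. If $J$ were not a ramp, we would have $J\subseteq Z$ and $x\succeq a$. Lemma~\ref{l:floor} would then put all of $Z$ in the band, a contradiction. So $J$ is a ramp and $x\not\succeq a$. By Lemma~\ref{l:floor}, either $x\preceq a^-$, or $a=a^+$ and $Z$ is a zone of $W$. In both cases $x$ is a lower stop.

Suppose that $x$ is a peak. Then $J$ is a ramp with top $x\not\preceq u$, so $d\ge1$ and $h(x)>h(u)-\Delta d$. The test of type~1 is not triggered, so some $z^*\in H$ has $h(z^*)\ge h(u)+M\Delta d/2$. If $z^*$ can be chosen in $[u,x]$, the claim applies.

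Otherwise $z^*$ lies beyond $x$ and is higher than $x$. So $H$ contains the whole slope after $x$, and the pit of this slope is near. By isolation, $x$ and all later peaks in $H$ are minor. Hence $[x,z^*]$ lies on the slopes of a single class of foot pits. This class also contains the pit before $x$, which is $\succeq a$. By Lemma~\ref{l:floor}, all of $[x,z^*]$ is $\succeq a$, and the claim applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:iso}]
Let $x\in Z(w)$ and $y$ be the two breakpoints adjacent to $u$. Neither is an end of $R$.

First scan away from $w$. If there is an upper stop $z$, then $[z,x]$ is a ramp, because $a^+\succeq x$. It has at least two links and is not all of $R$, contradicting irreducibility. So there is a lower stop. It forms a ramp with $u$, so by irreducibility it is $y$. Since $u$ is major, $y$ is not in a zone of $W$. Hence $y\preceq a^-$.

Now scan towards $w$. A lower stop would have to be $x$, but $x$ is in the band. So there is an upper stop $z$. Since $y\preceq a^-$, the subcurve $[y,z]$ is a ramp. This again contradicts irreducibility.
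\end{proof}

\section{From the Decider to the Distance}\label{s:opt}
\begin{proof}[Proof of Theorem~\ref{t:main}]
\textbf{Part (1).} By~\cite{AG}, $d_F(P,Q)$ is the distance between two endpoints, the distance between a vertex and an edge, or the distance from two vertices to the point where their bisector crosses an edge. In each case its square is a fraction whose numerator and denominator are at most $(2U)^{O(1)}$. We bisect on $\delta^2$ with $O(\log(2U))$ calls to Theorem~\ref{t:dec}, until only one such fraction remains. We recover it by continued fractions.

\textbf{Part (2).} We use two results of~\cite{DHW}. A value $\delta_0$ with $d_F\le\delta_0\le2d_F$ can be computed in $O(cn\log n)$ time (Theorem~4.5). For any $\mu>0$, a $c$-packed curve can be simplified in linear time to a $6c$-packed curve within Fr\'echet distance $\mu$, all of whose edges except the last have length at least $\mu$ (Algorithm~2.1 and Lemma~4.3).

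Assume $\delta_0>0$. Simplify both curves with $\mu=\varepsilon\delta_0/100$, round their vertices to a grid of side $\mu/10$, and delete edges of length zero. This changes the distance by at most $2.2\mu$. If a curve has become a point, the distance is computed directly.

The rounded curves are $O(c)$-packed. A disc of radius $r\le\mu$ meets $O(c)$ of their edges, by Lemma~\ref{l:pack}(a), and each contributes at most $2r$. For $r>\mu$, note that every edge but the last is stretched by a factor of at most $1.2$, and that its part inside the disc comes from the concentric disc of radius $2r$.

In grid units, the vertices are integers and the distance is $O(1/\varepsilon)$. So $O(\log(2/\varepsilon))$ calls to Theorem~\ref{t:dec} give an upper bound on it that is accurate to within $\mu$. Adding $2.2\mu$ yields a value between $d_F$ and $d_F+5.4\mu\le(1+\varepsilon)d_F$.
\end{proof}

\section{Concluding Remarks}
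We showed that the Fr\'echet distance of $c$-packed curves in the plane can be computed exactly in near-linear time. The factor $1/\sqrt\varepsilon$, which is conditionally necessary in dimension five, is therefore not needed in the plane.

Two questions remain open. First, can the running time be reduced to $\tilde O(cn)$, and made independent of the size of the coordinates?

Second, does the result extend to exact map matching on $c$-packed graphs? Our decider accepts any set of starting vertices and reports all reachable endpoints. It therefore already finds the best match to a trajectory along a single one-way road. In a branching network, a contracted region can have many boundary vertices, and the two-ended interface of Lemma~\ref{l:link} no longer suffices.

\end{document}
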